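\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{An asymptotic Meyniel theorem for arbitrary orientations of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyniel's theorem from 1973 states that a strongly connected $n$-vertex digraph has a directed Hamilton cycle if any two non-adjacent vertices have degree sum at least $2n-1$. We prove that degree sum $(2+o(1))n$ forces every orientation of a Hamilton cycle. Without strong connectivity, exactly three orientations can fail: the directed cycle, and the two-block cycles with a block of length two or three. Our theorem contains both Thomason's theorem on oriented Hamilton cycles in large tournaments and the minimum degree theorem of DeBiasio and Treglown, who asked for results unifying these two settings.
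\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hamilton cycles and degree sums}
The subject of this paper is an extension of Meyniel's theorem to arbitrary orientations of a Hamilton cycle. Our digraphs have no loops, and two vertices are joined by at most one edge in each direction. The \emph{degree} $d(x)$ of a vertex is the sum of its indegree and outdegree, and $\delta(G)$ is the smallest degree in $G$. Two vertices are \emph{adjacent} if at least one edge joins them.

\begin{theorem}[Meyniel~\cite{Mey}]\label{thm:mey}
Let $G$ be a strongly connected digraph on $n\geq 2$ vertices. If $d(x)+d(y)\geq 2n-1$ for all distinct non-adjacent $x,y$, then $G$ has a directed Hamilton cycle.
\end{theorem}

This theorem unifies the classical results on directed Hamilton cycles. It implies the theorems of Ghouila-Houri~\cite{GH} and Woodall~\cite{Woo}. As its degree condition is vacuous for tournaments, it also implies Camion's theorem~\cite{Cam} that strongly connected tournaments are Hamiltonian.

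A \emph{block} of an oriented path, or of a non-directed oriented cycle, is a maximal directed subpath; its \emph{length} is its number of edges. We call an oriented cycle \emph{exceptional} if it is directed, or if it has exactly two blocks and one of them has length $2$ or $3$. For large $n$ there are three exceptional cycles on $n$ vertices. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $n_0\in\mathbb N$ with the following property. Let $G$ be a digraph on $n\geq n_0$ vertices such that
\begin{equation}\label{eq:M}
d(x)+d(y)\geq (2+\eta)n\quad\text{for all distinct non-adjacent }x,y\in V(G).
\end{equation}
\begin{enumerate}
\item $G$ contains every non-exceptional orientation of a Hamilton cycle.
\item If $\delta(G)\geq n-1$, then $G$ contains every non-directed orientation of a Hamilton cycle.
\item If $G$ is strongly connected, then $G$ contains every orientation of a Hamilton cycle.
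\end{enumerate}
\end{theorem}

For paths there are no exceptions.

\begin{corollary}\label{cor:path}
For every $\eta>0$, every sufficiently large digraph satisfying \eqref{eq:M} contains every orientation of a Hamilton path.
\end{corollary}

The constant $2$ in \eqref{eq:M} is best possible. The complete bipartite digraph with classes of sizes $\lceil n/2\rceil-1$ and $\lfloor n/2\rfloor+1$ is strongly connected and has all degree sums at least $2n-4$, but it has no Hamilton cycle of any orientation.

Arbitrary orientations have so far been studied along two separate lines. The first concerns tournaments. Rosenfeld~\cite{Ros} conjectured that large tournaments contain all non-directed orientations of a Hamilton cycle, and Thomason~\cite{Tho} proved this. Havet~\cite{Hav} and El Zein~\cite{Zein} lowered the required order, and Havet and Thomass\'e~\cite{HT} settled the problem for paths.

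The second line concerns digraphs of large degree. H\"aggkvist and Thomason~\cite{HagT} showed that in- and outdegrees at least $n/2+n^{5/6}$ force every orientation, and the exact threshold was found in~\cite{DKMOT,DM}. Taylor~\cite{Tay} obtained every orientation in robust outexpanders of linear minimum semi-degree; see~\cite{D} for a regularity-free proof. DeBiasio and Treglown~\cite{DT} then proved that $\delta(G)\geq(1+o(1))n$ forces every non-directed orientation. They asked for results which unify the minimum degree setting with that of tournaments.

Theorem~\ref{thm:main}(ii) is such a result. It applies to every large digraph with $\delta(G)\geq n-1$ in which the vertices of degree less than $(1+\eta)n$ are pairwise adjacent. Thomason's theorem and the DeBiasio--Treglown theorem are the two extreme cases of this statement. (Our proof uses the Havet--Thomass\'e theorem on paths, but none of the results on arbitrarily oriented cycles in tournaments.) Parts (i) and (iii) go further, as \eqref{eq:M} allows vertices of degree about $\eta n$.

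To our knowledge, Meyniel-type conditions were previously known to force only two non-directed orientations. Benhocine~\cite{Ben} showed that the conditions of Ghouila-Houri and Woodall force the cycle obtained from a directed Hamilton cycle by reversing one edge. Darbinyan~\cite{Dar} proved this under the hypotheses of Theorem~\ref{thm:mey}, and also treated the reversal of two consecutive edges.

\subsection{The exceptional cycles}
All three exceptions in Theorem~\ref{thm:main}(i) are necessary when $\eta<2/5$. A transitive tournament has no directed cycle. For the other two exceptions, take vertices $s,t$ and the edge $st$, and divide the remaining $n-2$ vertices into sets $A$ and $B$.

First let $|A|$ and $|B|$ differ by at most one. Make $A\cup B$ a complete digraph, and add all edges from $s$ to $A$ and from $B$ to $t$. Non-adjacent vertices have degree sum at least $5n/2-O(1)$, and there is no directed path of length $2$ from $s$ to $t$.

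Next let $|A|=\lfloor 2n/5\rfloor$. Add all edges inside $B$, all edges in both directions between $A$ and $B$, and all edges from $s$ to $A$ and from $A$ to $t$. Non-adjacent vertices have degree sum at least $12n/5-O(1)$, and there is no directed path of length $3$ from $s$ to $t$.

In both digraphs, the blocks of a two-block Hamilton cycle must run from $s$ to $t$. So each of them misses one of the exceptional two-block cycles.

\subsection{Pancyclicity}
Condition \eqref{eq:M} passes to random subsets, and so we also obtain shorter cycles.

\begin{corollary}\label{cor:pan}
For every $\eta>0$, every sufficiently large $n$-vertex digraph satisfying \eqref{eq:M} contains every non-exceptional oriented cycle on at most $n$ vertices.
\end{corollary}

\subsection*{Organization of the paper}
The proof in~\cite{DT} partitions $G$ into robust outexpanders. This is impossible under \eqref{eq:M}, as a transitive tournament shows. In Section~\ref{sec:structure} we decompose the graph of double edges instead, and obtain a partition into robust outexpanders, one semicomplete digraph and a small remainder. In Section~\ref{sec:short} we use this partition to embed cycles all of whose blocks are short. Cycles with a long block need a different argument, given in Section~\ref{sec:long}. Its main tool is a directed Hamilton path from which any subset of a linear-sized reservoir can be removed without changing the ends. Section~\ref{sec:conc} discusses the exact problem, and the two corollaries are proved in the appendix.

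\subsection*{Notation and tools}
We write $N^\pm(x)$ and $d^\pm(x)$ for out- and in-neighborhoods and their sizes, $\delta^0(G)$ for the smallest in- or outdegree, and $d(x,X)$ for the number of edges between $x$ and $X$. A digraph is \emph{semicomplete} if its vertices are pairwise adjacent.

A \emph{segment} of an oriented cycle is a subpath. A \emph{switch} is a source or a sink. We read an oriented path from its first vertex to its last, so each of its edges is \emph{forward} or \emph{backward}. A copy of it \emph{from $X$ to $Y$} has its first vertex in $X$ and its last in $Y$.

Vertices $x,y$ are \emph{double neighbors} if $xy,yx\in E(G)$. We write $\Gamma$ for the undirected graph formed by these pairs. A path in $\Gamma$ contains every oriented path of the same order.

For distinct $x,y$, let $w(x,y)\in\{-1,0,1\}$ be the number of edges between $x$ and $y$ minus one. Put
\[
w(x,X):=\sum_{y\in X\sm\{x\}}w(x,y)\qquad\text{and}\qquad w(x):=w(x,V(G))=d(x)-(|G|-1).
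\]
Thus $x$ has at least $w(x,X)$ double neighbors in $X$. We say that $G$ has \emph{surplus} $\sigma$ if $w(x)+w(y)\geq\sigma$ for all distinct non-adjacent $x,y$. In particular, \eqref{eq:M} gives surplus $\eta n$. When a surplus $\sigma$ has been specified, $x$ is \emph{heavy} if $w(x)\geq\sigma/2$, and \emph{light} otherwise.

A \emph{bridge} for $x,y$ is a third vertex $c$ with $w(x,c)+w(y,c)\geq1$. Equivalently, $c$ is adjacent to both and is a double neighbor of at least one. In this case $xcy$ or $ycx$ is a directed path.

\begin{observation}\label{obs:basic}
Let $G$ be an $n$-vertex digraph with surplus $\sigma>0$.
\begin{enumerate}
\item The light vertices are pairwise adjacent. Every vertex with fewer than $\sigma/2$ double neighbors is light.
\item Any two non-adjacent vertices have at least $\sigma/2$ bridges, and $\delta(G)\geq\min\{\sigma,n-1\}$.
\item If $b\leq\sigma/2$, then at most $2b+1$ vertices have indegree less than $b$, and likewise for outdegree.
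\item Deleting $j$ vertices leaves a digraph with surplus $\sigma-2j$.
\item $G$ has a directed Hamilton path.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (i), (ii) and (iv) follow from the definitions, and (iii) follows from (i). For (v), add a double neighbor of all vertices and apply Theorem~\ref{thm:mey}.
\end{proof}

We use Observation~\ref{obs:basic} freely. We also use the following theorem.

\begin{theorem}[Havet and Thomass\'e~\cite{HT}]\label{thm:HT}
A semicomplete digraph on $m\geq8$ vertices contains every oriented path on at most $m$ vertices.
\end{theorem}

Let $X$ be a uniformly random subset, of prescribed size, of a set $U$ with $|U|\leq n$, and let $f\colon U\to\{-1,0,1\}$. By Hoeffding's inequality, with probability at least $1-2\exp(-n^{1/3}/2)$ we have
\begin{equation}\label{eq:hoeff}
\sum_{x\in X}f(x)=\frac{|X|}{|U|}\sum_{x\in U}f(x)\pm n^{2/3}.
\end{equation}
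The notation $a\ll b$ means that $a$ is positive and sufficiently small in terms of $b$. We always assume $\eta\leq1$, and we ignore rounding where it has no effect.

\section{Partitioning into robust expanders and a semicomplete digraph}\label{sec:structure}

Robust expansion was introduced by K\"uhn, Osthus and Treglown~\cite{KOT}. An $m$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m\leq|S|\leq(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbors in $S$.

\begin{proposition}\label{prop:structure}
Let $1/n\ll\nu\ll\tau\ll\xi\ll\eta$ and put $\theta:=\eta^2/50$. If $G$ is an $n$-vertex digraph with surplus $\eta n$, then $V(G)$ is the disjoint union of sets $V_1,\dots,V_k,T,Z$, where $0\leq k\leq4/\eta$, such that:
\begin{enumerate}
\item each $G[V_i]$ is a robust $(\nu,\tau)$-outexpander with $|V_i|\geq\eta n/4$ and $\delta^0(G[V_i])\geq\xi^2n$;
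\item $G[T]$ is semicomplete;
\item $|Z|\leq\sqrt\xi\,n$, and every vertex of $Z$ has at least $\theta n$ double neighbors in $T$;
\item if $k\geq1$, then $d(x,V_1)\geq\eta n/4$ for all $x\in T$, and at least $\theta n^2$ edges join $V_1$ and $V_i$ for each $i\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Constructing the partition.}
Start with the single class $V(G)$ and with $Z_0=\emptyset$. Perform the following operations for as long as one of them is possible.
\begin{itemize}
\item If a class has a partition into non-empty sets $X,Y$ with $e_\Gamma(X,Y)\leq\xi|X||Y|$, replace it by $X$ and $Y$, and \emph{mark} the edges of $\Gamma$ between them.
\item If a vertex in a class is incident with at least $\eta n/8$ marked edges, move it to $Z_0$.
\end{itemize}
A pair of vertices is separated at most once, so at most $\xi n^2/2$ edges are marked. Hence $|Z_0|\leq8\xi n/\eta\leq\sqrt\xi\,n$. At the end, each vertex in a class has fewer than $\eta n/8+|Z_0|\leq\eta n/5$ double neighbors outside its class.

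Let $U_1,\dots,U_k$ be the final classes of size at least $\eta n/4$, and let $T$ be the union of the others. A vertex of $T$ has fewer than $9\eta n/20$ double neighbors, which gives (ii).

We assign each $z\in Z_0$ to one of the at most $5/\eta$ sets $U_1,\dots,U_k,T$. If $z$ is heavy, we choose a set $X$ with $w(z,X)\geq\theta n$. If $z$ is light, we use that it has at least $\eta n/8$ double neighbors to choose a set containing at least $\theta n$ of them. In both cases $z$ has at least $\theta n$ double neighbors in the chosen set. Let $V_i$ consist of $U_i$ and the vertices assigned to it, and let $Z$ consist of the vertices assigned to $T$. Then (iii) holds. Moreover,
\begin{equation}\label{eq:heavy}
w(x,V_i)\geq\theta n/2\quad\text{for every heavy }x\in V_i.
\end{equation}
Indeed, the left side is at least $\eta n/2-\eta n/5$ if $x\in U_i$, and at least $\theta n-|Z_0|$ otherwise.

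\smallskip
\textbf{Step 2: Expansion.}
We first show that every partition $\{X,Y\}$ of $V_i$ satisfies
\begin{equation}\label{eq:cut}
e_\Gamma(X,Y)\geq\xi^2n\min\{|X|,|Y|\}.
\end{equation}
Assume $|Y\cap U_i|\geq|U_i|/2$. Since $U_i$ was not split, at least $\xi|X\cap U_i|\eta n/8$ edges of $\Gamma$ join $X\cap U_i$ to $Y$. If $|X\cap U_i|\geq\theta n/2$, this is already at least $\xi^2n^2$. Otherwise each vertex of $X\sm U_i$ has at least $\theta n/2$ double neighbors in $Y$, and so $e_\Gamma(X,Y)\geq\xi^2n|X|$. This proves \eqref{eq:cut}, and in particular $\delta^0(G[V_i])\geq\xi^2n$.

The next count adapts~\cite[Lemma~2.2]{DT}. Let $m:=|V_i|$, and let $S\subseteq V_i$ with $\tau m\leq|S|\leq(1-\tau)m$. Let $N$ be the set of vertices of $V_i$ with at least $\nu m$ in-neighbors in $S$, and suppose that $|N|<|S|+\nu m$. Counting the edges from $S$ to $V_i\sm S$ with \eqref{eq:cut} gives $\xi^2\tau m^2\leq|N\sm S|m+\nu m^2$. So $A:=S\sm N$ satisfies
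\[
|A|>|N\sm S|-\nu m\geq\xi^2\tau m/2.
\]
In $G[V_i]$, every vertex of $A$ has indegree at most $m-|S|+\nu m$, and the outdegrees of the vertices of $A$ sum to at most $|A||N|+\nu m^2$. Therefore
\[
\sum_{x\in A}w(x,V_i)\leq|A|(2\nu m+1)+\nu m^2\leq4\nu m^2.
\]
The light vertices of $A$ are pairwise adjacent and each has fewer than $\nu m$ in-neighbors in $A$, so there are at most $3\nu m$ of them. By \eqref{eq:heavy}, the sum above is at least $(|A|-3\nu m)\theta n/2-3\nu m^2>4\nu m^2$. This contradiction proves (i).

\smallskip
\textbf{Step 3: Edges to $V_1$.}
Let $x\in T$. If $x$ is adjacent to all of $U_1$, then $d(x,U_1)\geq\eta n/4$. Otherwise choose a non-neighbor $y\in U_1$. Then
\[
\eta n\leq w(x)+w(y)\leq\bigl(d(x,U_1)-|U_1|+9\eta n/20\bigr)+\bigl(|U_1|+\eta n/5\bigr),
\]
and again $d(x,U_1)\geq\eta n/4$.

Now let $i\geq2$. If $x\in U_i$ and $y\in U_1$ are non-adjacent, then $w(x)\leq|U_i|+d(x,U_1)-|U_1|+\eta n/5$, and symmetrically for $y$. Adding these bounds gives $d(x,U_1)+d(y,U_i)\geq3\eta n/5$. So either every $x\in U_i$ has $d(x,U_1)\geq\eta n/8$, or at least $\eta n/8$ vertices $y\in U_1$ have $d(y,U_i)\geq\eta n/4$. In both cases at least $\eta^2n^2/32$ edges join $U_1$ and $U_i$.
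\end{proof}

\section{Embedding Hamilton cycles with short blocks}\label{sec:short}

This section proves the first of our two embedding results.

\begin{proposition}\label{prop:short}
Let $1/n\ll\eps\ll\eta$. An $n$-vertex digraph with surplus $\eta n$ contains every non-directed $n$-vertex oriented cycle whose blocks have length at most $\eps n$.
\end{proposition}

We will choose one set of vertices as a hub, and cover the rest of the digraph by boundedly many excursions from it. Robust outexpanders are handled by the following strengthening of Taylor's theorem; see~\cite[Theorem~3.5]{DT}, and~\cite{D} for a version with explicit constants.

\begin{theorem}[DeBiasio and Treglown~\cite{DT}]\label{thm:link}
Let $1/m\ll1/L\ll\nu\ll\tau\ll\xi$, and let $H$ be an $m$-vertex robust $(\nu,\tau)$-outexpander with $\delta^0(H)\geq\xi m$. Let $Q_1,\dots,Q_j$ be oriented paths with $j\leq L^2$, each of order at least $L$, and of total order $m$. For any distinct $u_1,v_1,\dots,u_j,v_j\in V(H)$, there are disjoint copies of $Q_1,\dots,Q_j$ in $H$ such that the copy of $Q_i$ goes from $u_i$ to $v_i$.
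\end{theorem}

The edges between the hub and another part may all have the same direction. We therefore call a segment of an oriented cycle an \emph{in-segment} if both edges joining it to the rest of the cycle point into it, and an \emph{out-segment} if both point out of it. A sink is an in-segment of order one. The next lemma finds such segments with any prescribed total order. The use of single sinks for small corrections comes from~\cite{DT}.

\begin{lemma}\label{lem:segments}
Let $b\geq L\geq3$ and $r\geq0$ be integers, and let $C$ be a non-directed oriented cycle whose blocks have length at most $b$. Every segment $I$ of $C$ on $r+100Lb$ vertices contains a family of at most $3L$ in-segments of total order $r$, such that each has order $1$ or at least $L$, and any two are separated by at least $5b$ vertices of $I$. The same holds for out-segments.
\end{lemma}

\begin{proof}
By symmetry we only consider in-segments. Any $b+1$ consecutive edges include a forward and a backward edge. Call a segment on $6b$ vertices a \emph{window}. Every window contains a sink.

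We claim that if $h<3b$ is odd, then more than half of the numbers $1,\dots,h$ are orders of in-segments in any given window. Take $h$ consecutive edges of the window with at least $b+1$ further edges on each side. Suppose that most of them are forward. Slide this interval to the right for as long as the next edge is forward. The majority remains forward, and within $b$ steps the next edge is backward. Together with this backward edge, the forward edges of the interval bound in-segments of distinct orders in $\{1,\dots,h\}$. If instead most of the edges are backward, slide to the left until the preceding edge is forward. This proves the claim. By the pigeonhole principle, any two windows contain in-segments, one in each, of total order $h+1$.

If $r\geq3b$, choose a forward edge among the first $b+1$ edges of $I$, and an in-segment starting just after it whose order lies in $[r-b,r]$. If $r<3b$, choose nothing. The total order still required is some $r'<3b$. The rest of $I$ contains $2L+3$ windows separated by $5b$ vertices from each other and from the segment already chosen. If $r'$ is odd, take a sink from one window. If a positive even number remains, obtain it from two more windows as above. Finally, if either of these last two segments has order $j<L$, replace it by $j$ sinks from unused windows.
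\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Choose constants with $\eps\ll1/L\ll\nu\ll\tau\ll\xi\ll\eta$, where $L$ is an integer. Put $b:=\lfloor\eps n\rfloor$, $\theta:=\eta^2/50$ and $\gamma:=\theta/10$. Let $G$ be the digraph, and let $C=x_1\dots x_nx_1$ be the cycle, with $x_1$ a source. Apply Proposition~\ref{prop:structure}.

\smallskip
\textbf{Step 1: Choosing the hub.}
If $k\geq1$, put $W:=V_1$ and $T':=T$. If $k=0$, then $T$ contains almost all vertices, so it has two vertices $y_1,y_2$ with at least $n/5$ common out-neighbors in $T$. In this case let $W$ consist of $\theta n/2$ of these, and put $T':=T\sm(W\cup\{y_1,y_2\})$.

Call a vertex \emph{in-attached} if it has at least $\gamma n$ in-neighbors in $W$, and \emph{out-attached} if it has at least $\gamma n$ out-neighbors in $W$. By Proposition~\ref{prop:structure}:
\begin{itemize}
\item $T'$ splits into a set $T^{\rm in}$ of in-attached vertices and a set $T^{\rm out}$ of out-attached vertices;
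\item $Z$ splits into sets $Z^{\rm in}$ and $Z^{\rm out}$ whose vertices have at least $\gamma n$ double neighbors in $T^{\rm in}$ and $T^{\rm out}$, respectively;
\item each $V_i$ with $i\geq2$ has at least $\gamma n$ in-attached vertices or at least $\gamma n$ out-attached vertices.
\end{itemize}

\smallskip
\textbf{Step 2: Covering the vertices outside the hub.}
We now select segments of $C$, called \emph{outer segments}, and embed them so that they cover exactly $Z\cup T'\cup V_2\cup\dots\cup V_k$. Each will be an in-segment with in-attached ends or an out-segment with out-attached ends. We select them in families, moving along $C$ from $x_1$ and skipping $5b$ vertices before each family.

We begin with $Z$. Form an auxiliary graph on $Z^{\rm in}$ by joining two vertices if they have at least $\gamma^2n/10$ common double neighbors in $T^{\rm in}$. By inclusion--exclusion it has no independent set of size $\lceil2/\gamma\rceil$. So it can be partitioned into at most $2/\gamma$ paths, since in a partition into fewest paths the first vertices are independent.

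For each such path $z_1\dots z_j$, select an in-segment starting within the next $b+2$ vertices, of order between $2j+8$ and $2j+8+b$. Embed its first $2j$ vertices on a path $a_1z_1a_2z_2\dots a_jz_j$ of $\Gamma$ with all $a_i\in T^{\rm in}$. Embed the rest among the double neighbors of $z_j$ in $T^{\rm in}$, using Theorem~\ref{thm:HT}. Treat $Z^{\rm out}$ in the same way with out-segments. Altogether we use at most $|Z|+4(b+8)/\gamma<\gamma^2n/20$ vertices of $T'$, so these choices can be made disjointly.

Next apply Lemma~\ref{lem:segments} with $r$ equal to the number of unused vertices of $T^{\rm in}$. Divide these vertices arbitrarily into sets whose sizes are the orders of the resulting in-segments, and embed the segments by Theorem~\ref{thm:HT}. Do the same for $T^{\rm out}$ with out-segments.

Finally let $i\geq2$, and suppose by symmetry that $V_i$ has $\gamma n$ in-attached vertices. Apply Lemma~\ref{lem:segments} with $r=|V_i|$, and map the ends of the resulting in-segments to distinct in-attached vertices of $V_i$. After deleting the at most $3L$ images of segments of order one, $G[V_i]$ is still a robust $(\nu/2,2\tau)$-outexpander, with minimum semi-degree at least $\xi^2n/2$. Theorem~\ref{thm:link} embeds the other segments.

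There are at most $5/\gamma$ families. Each has at most $3L$ segments and passes over at most $110Lb$ further vertices of $C$. Hence there are at most $L^2$ outer segments. We can also choose a source $x_p$, separated from the last of them by at least $5b$ vertices, such that at most $L^2b$ of $x_1,\dots,x_p$ lie outside the outer segments. In particular $p\leq n-|W|+L^2b\leq n-|W|/2$, so the selection never runs out of room.

\smallskip
\textbf{Step 3: Finishing inside the hub.}
Suppose first that $k\geq1$. Deleting the outer segments from $C$ leaves at most $L^2$ paths, each of order at least $L$, and of total order $|W|$. As the ends of the outer segments are attached, we can map the ends of these paths to distinct vertices of $W$ so that the joining edges are present. Theorem~\ref{thm:link} completes the embedding.

Now suppose that $k=0$, so $G[W]$ is semicomplete. Map $x_1$ to $y_1$ and $x_p$ to $y_2$. The unembedded part of $x_1\dots x_p$ consists of paths of order at least $5b$ and of total order at most $L^2b$. We embed them one at a time.

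For such a path $Q$ there are disjoint sets $X,Y$ of $\gamma n/3$ unused vertices of $W$ such that any copy of $Q$ from $X$ to $Y$ joins correctly to the vertices already embedded. Choose $v\in Y$ with at least $|Y|/5$ in-neighbors and at least $|Y|/5$ out-neighbors in $Y$. Let $X'$ be the larger of $N^-(v)\cap X$ and $N^+(v)\cap X$. Among the first $b+1$ edges of $Q$, choose one that is forward in the first case and backward in the second, and map its later endpoint to $v$. By Theorem~\ref{thm:HT}, the part of $Q$ before this vertex embeds in $X'$, and the part after it embeds in whichever of $N^+(v)\cap Y$ and $N^-(v)\cap Y$ is required.

It remains to embed $x_{p+1}\dots x_n$. By Theorem~\ref{thm:HT} it has a copy spanning the unused part of $W$. Since $x_1,x_p$ are sources and $W\subseteq N^+(y_1)\cap N^+(y_2)$, this completes a copy of $C$.
\end{proof}

\section{Embedding Hamilton cycles with a long block}\label{sec:long}

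When $C$ has a block of linear length, we embed that block last and let it collect all the unused vertices. Its ends may be forced, as in a transitive tournament, and we need to know them before choosing the paths that join it to the rest of $C$. The first two lemmas make this possible.

\subsection{A directed path with a reservoir}
Let $P$ be a directed path and let $u\notin V(P)$. We say that $u$ \emph{fits} $P$ if some in-neighbor of $u$ comes strictly before some out-neighbor of $u$ on $P$. A \emph{slot} for $u$ is an edge $xy$ of $P$ with $xu,uy\in E(G)$. Counting along the edges of $P$ shows that
\begin{equation}\label{eq:slot}
w(u,V(P))\leq1\quad\text{if $u$ has no slot on $P$.}
\end{equation}
The following argument builds on the proof of Meyniel's theorem by Bondy and Thomassen~\cite{BT} (see also~\cite{BL}), and uses the multi-insertion technique of~\cite{BGL}. The additional point is that vertices with few double neighbors are never moved.

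\begin{lemma}\label{lem:extend}
Let $G$ have surplus $\sigma\geq8$, and let $\Lambda$ be a set of vertices each having fewer than $\sigma/2$ double neighbors. Let $P$ be a directed path in $G$.
\begin{enumerate}
\item If $u$ fits $P$, then some directed path with the same first and last vertices as $P$ contains $V(P)\cup\{u\}$ and preserves the order of $\Lambda\cap V(P)$.
\item Some directed Hamilton path of $G$ preserves the order of $\Lambda\cap V(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $P=x_1\dots x_p$. A \emph{detour} is a directed path from some $x_a$ to some $x_b$ with $a<b$, whose interior avoids $P$ and consists of $u$ and at most one further vertex on each side of $u$. A detour exists because $u$ fits $P$. Choose one with $b-a$ minimal, and put $I:=\{x_{a+1},\dots,x_{b-1}\}$. If $I=\emptyset$ we are done. Otherwise, by minimality, $u$ has no slot on $P$ and no neighbor in $I$. Put $K:=V(P)\sm I$ and $O:=V(G)\sm(V(P)\cup\{u\})$.

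Fix $z\in I$. A bridge for $u,z$ that lies in $O$ but not on the detour would give a detour with smaller $b-a$. Hence $w(u,O)+w(z,O)\leq4$. Also $w(u,K)\leq2$, by \eqref{eq:slot} applied to the two subpaths forming $K$. Therefore
\[
\sigma\leq w(u)+w(z)\leq(2-|I|)+\bigl(w(z,K)+(|I|-1)-1\bigr)+4=w(z,K)+4.
\]
So $w(z,K)\geq\sigma/2\geq4$. It follows that $z\notin\Lambda$, and that $z$ has a slot on $x_1\dots x_a$ or on $x_b\dots x_p$.

Replace $x_a\dots x_b$ by the detour. To restore $I$, take its first vertex $z$ and one of these slots $e$ for $z$. Let $z'$ be the last vertex of $I$ for which $e$ is a slot, and insert the subpath from $z$ to $z'$ into $e$. The slots of the later vertices of $I$ are intact, so we may repeat until all of $I$ is restored. Only vertices of $I$ have moved.

(ii) Add a vertex $s^*$ sending an edge to every other vertex, and a vertex $t^*$ receiving an edge from every other vertex. This preserves the surplus and creates no double edges. Starting from $s^*Pt^*$, apply (i) repeatedly, and then delete $s^*$ and $t^*$.
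\end{proof}

We call $(R,s,t)$ a \emph{reservoir} of $G$ if, for every $R'\subseteq R$, the digraph $G-R'$ has a directed Hamilton path from $s$ to $t$. Every sufficiently small linear set is almost a reservoir.

\begin{lemma}\label{lem:reservoir}
Let $1/n\ll\eta$. Let $G$ be an $n$-vertex digraph with surplus $\eta n$, and let $R_0\subseteq V(G)$ with $|R_0|\leq\eta n/10$.
\begin{enumerate}
\item $G$ has a reservoir $(R,s,t)$ with $R\subseteq R_0$ and $|R_0\sm R|\leq5\log n$.
\item Suppose that every vertex of $R_0$ has at least $\eta n/4$ double neighbors, and that $G-R_0$ has a directed Hamilton path from $s$ to $t$. Then $(R_0,s,t)$ is a reservoir.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of vertices with fewer than $\eta n/4$ double neighbors. Deleting any subset of $R_0$ leaves surplus $\eta n/2$, so Lemma~\ref{lem:extend} applies to the resulting digraph. A vertex of $R_0\sm\Lambda$ has two double neighbors outside $R_0$, so it fits every directed path that avoids it and contains $V(G)\sm R_0$. Repeated use of Lemma~\ref{lem:extend}(i) now proves (ii).

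For (i), we may assume that $S:=R_0\cap\Lambda$ is non-empty. We build a short directed path $P_0$ in the semicomplete digraph $G[S]$ which every other vertex of $S$ fits. Start with a single vertex. A vertex of $S\sm V(P_0)$ that does not fit the current path sends an edge to its first vertex or receives an edge from its last. By symmetry, suppose that the set $A$ of non-fitting vertices of the first kind contains at least half of all non-fitting vertices. Choose $v\in A$ with at least $(|A|-1)/2$ out-neighbors in $A$, and add it to the front of the path. These out-neighbors now fit. Each step removes at least a quarter of the non-fitting vertices, so we finish with $|P_0|\leq5\log n$.

Put $R:=R_0\sm V(P_0)$. By Lemma~\ref{lem:extend}(ii), $G-R$ has a directed Hamilton path, from $s$ to $t$ say, which preserves the order of $V(P_0)$. Given $R'\subseteq R$, extend this path in $G-R'$ by Lemma~\ref{lem:extend}(i). The order of $V(P_0)$ is preserved at each step, so all remaining vertices continue to fit until the path is spanning.
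\end{proof}

\subsection{Short connecting paths}
We need the following case of the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}.

\begin{observation}\label{obs:KST}
Let $1/m\ll1/L,\eta$, and let $X,S$ be vertex sets in an $m$-vertex digraph. If $|X|\geq\sqrt m/2$ and each vertex of $X$ has at least $\eta m/4$ double neighbors in $S$, then $\Gamma$ contains a $K_{L,L}$ with one class in $X$ and the other in $S$.\qed
\end{observation}

\begin{lemma}\label{lem:connect}
Let $1/m\ll1/L,\eta$, and let $D$ be an $m$-vertex digraph with surplus $\eta m$. Let $F\subseteq V(D)$ with $|F|\leq L$, and let $Q$ be an oriented path with $7\leq|Q|\leq L$.
\begin{enumerate}
\item Suppose that $Q$ has a switch at distance at least $10$ from both ends. If $|X|,|Y|\geq\sqrt m$, then $D-F$ contains a copy of $Q$ from $X$ to $Y$.
\item Suppose that the first edge of $Q$ is forward. If $d^-(s)<\sqrt m$ and $|Y|\geq2\sqrt m$, then $D-(F\sm\{s\})$ contains a copy of $Q$ from $s$ to $Y$.
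\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{port} for $X$ is a pair $(K,x)$, with $|K|\leq2L+1$ and $x\in K\cap X$, such that every oriented path of order between $5$ and $L$ has a copy in $D[K]$ from $X$ to $x$. We claim that if $|X|\geq\sqrt m$, then $X$ has a port avoiding any given set of at most $4L$ vertices. All choices in the proof of this claim avoid the given set.

If $X$ has $4^L$ available light vertices, then they contain a transitive tournament on $2L+1$ vertices. This tournament and its middle vertex form a port.

Otherwise, Observation~\ref{obs:KST} gives a $K_{L,L}$ in $\Gamma$ with classes $A$ and $A'$, where $A\subseteq X$ consists of heavy vertices. Fix $x\in A$. Paths of odd order can be embedded by alternating between $A$ and $A'$. For paths of even order, which is at least $6$, we must change parity once. If $A'$ spans an edge, put its endpoints in positions $2$ and $3$, in the order required by the path.

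If $A'$ spans no edge, it contains a heavy vertex $a'$. Choose $a\in A\sm\{x\}$. As $w(a)+w(a')\geq\eta m$, there is a bridge $c\notin A\cup A'$ for $a,a'$. If $c$ is a double neighbor of $a$, put either $a,c,a'$ in positions $1,2,3$, or $a',c,a$ in positions $2,3,4$. The two options traverse the pair $\{c,a'\}$ at the same place but in opposite directions, so one of them is suitable. If $c$ is a double neighbor of $a'$, then similarly put either $a,c,a'$ in positions $3,4,5$, or $a',c,a$ in positions $2,3,4$. In all cases, fill the other positions alternately from $A$ and $A'$, starting in $A$ and ending at $x$. This proves the claim.

For (i), choose disjoint ports $(K,x)$ for $X$ and $(K',y)$ for $Y$, avoiding $F$. Suppose that $x$ and $y$ are adjacent. Of the two edges at the given switch, one is forward and one is backward. So one of them can be mapped to an edge between $x$ and $y$, with $x$ first, and the ports supply the two sides of $Q$. If $x$ and $y$ are non-adjacent, choose a bridge $c\notin K\cup K'\cup F$, say a double neighbor of $x$. Every oriented path of order between $6$ and $L$ has a copy in $D[K\cup\{c\}]$ from $X$ to $c$, so we can argue with $c$ in place of $x$.

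For (ii), choose a port $(K,y)$ for $Y\sm N^-(s)$ avoiding $F\cup\{s\}$. If $sy$ is an edge, we are done. Otherwise $s$ and $y$ are non-adjacent, and they have a bridge $c\notin K\cup F\cup N^-(s)$. Then $sc$ is an edge and $c$ is a double neighbor of $y$. Begin with $s,c,y$ and finish in the port.
\end{proof}

The exceptional cycles arise when both ends of the long block are forced. The next lemma deals with this situation whenever the rest of the cycle has at least four edges.

\begin{lemma}\label{lem:forced}
Let $1/m\ll1/L,\eta$, and let $D$ be an $m$-vertex digraph with surplus $\eta m$. Let $s,t$ be distinct vertices with $d^-(s),d^+(t)<2\sqrt m$. If $Q$ is an oriented path with $5\leq|Q|\leq L$ whose first and last edges are forward, then $D$ contains a copy of $Q$ from $s$ to $t$.
\end{lemma}

\begin{proof}
Put $U:=V(D)\sm(\{s,t\}\cup N^-(s)\cup N^+(t))$, $A:=N^+(s)\cap U$, $B:=N^-(t)\cap U$ and $I:=A\cap B$. Let $Q'$ be the interior of $Q$, and let $r:=|Q'|\geq3$. We need a copy of $Q'$ in $D[U]$ from $A$ to $B$.

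A vertex $v\in U\sm A$ is not adjacent to $s$, and $w(s,U)=-|U\sm A|$. Hence
\begin{equation}\label{eq:outside}
w(v,U)\geq|U\sm A|+\eta m/2\quad\text{for all }v\in U\sm A.
\end{equation}
In particular, $v$ has at least $\eta m/2$ double neighbors in $A$. The same statements hold for $B$, and so $|A|,|B|\geq\eta m/2$. If $I$ has $L+8$ light vertices, we are done by Theorem~\ref{thm:HT}, so assume that it has fewer.

\smallskip
\textbf{Case 1: $r$ is odd.}
If $|I|\geq\sqrt m$, use a $K_{L,L}$ in $\Gamma[U]$ with one class in $I$. Otherwise $|U\sm A|+|U\sm B|\geq|U|-\sqrt m$. By \eqref{eq:outside}, any $a\in A\sm B$ and $b\in B\sm A$ then have a common double neighbor $c\in U$. Extend the path $acb$ greedily in $\Gamma$, alternating between $A\sm B$ and $B\sm A$, until it has $r$ vertices.

\smallskip
\textbf{Case 2: $r$ is even.}
If $|A\sm B|\geq\sqrt m$, use a $K_{L,L}$ in $\Gamma$ with classes in $A\sm B$ and $B$. By symmetry we may therefore assume that $|A\sm B|,|B\sm A|<\sqrt m$.

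Call $v\in I$ \emph{good} if it is heavy and lies in a $K_{L,L}$ of $\Gamma[U]$ whose class containing $v$ is a subset of $I$. By Observation~\ref{obs:KST}, all but at most $\sqrt m$ vertices of $I$ are good. If two good vertices are adjacent, map the last edge of $Q'$ to an edge between them. The first $r-1$ vertices can then be embedded in the $K_{L,L}$ of the penultimate vertex.

So suppose that the good vertices are independent, and put $O:=U\sm(A\cup B)$. A good vertex $a$ has $w(a,U)\geq\eta m/3$ and $w(a,A\cup B)\leq-|I|+5\sqrt m$. Thus $|O|\geq w(a,O)\geq|A\cup B|$. Now \eqref{eq:outside} gives $w(v,O)\geq\eta m/2$ for every $v\in O$. Take a path on $r-2$ vertices in $\Gamma[O]$, and extend it in $\Gamma$ by a vertex of $A$ at one end and a vertex of $B$ at the other.
\end{proof}

For one orientation we appeal to the result mentioned in the introduction.

\begin{theorem}[Darbinyan~\cite{Dar}]\label{thm:dar}
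If $n\geq6$ and $G$ satisfies the hypotheses of Theorem~\ref{thm:mey}, then $G$ contains the Hamilton cycle with two blocks of lengths $n-1$ and $1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $1/n\ll\rho\ll\eps\ll\eta$ so that Proposition~\ref{prop:short} applies with $\eta/3$ in place of $\eta$. Let $C$ be an oriented cycle on $n$ vertices. By Theorem~\ref{thm:mey} and Proposition~\ref{prop:short}, we may assume that $C$ is not directed and has a block of length more than $\eps n$. Fix a longest block, the \emph{main block}, running from a source $s_C$ to a sink $t_C$.

\smallskip
\textbf{Step 1: Cutting the cycle.}
Let $k_j$ be the number of blocks of length at least $2^{-j}n$. The block lengths sum to $n$, so $\sum_j2^{-j}k_j\leq2$. Hence $2^{-j}k_j\leq\rho^2$ for some $j$ with $1/\rho\leq j\leq4/\rho^2$. Put $\lambda:=2^{-j}$ and $L:=50/\lambda$. Then $\lambda\leq\eps$, and we may assume $1/n\ll1/L$.

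Let $J$ be the set of vertices of $C$ at distance at most $10$ from an end of a block of length at least $\lambda n$. Note that $|J|+2\leq L$. Call the components of $C[J]$ \emph{joints}, and the components of $C-J$ \emph{pieces}. Every joint has a switch at distance at least $10$ from both of its ends. Every piece is directed or has only blocks of length less than $\lambda n$. Let $P_0$ be the piece inside the main block.

Call any other piece \emph{small} if it has fewer than $3\lambda n/\eps$ vertices, and \emph{large} otherwise. There are at most $2k_j$ pieces, so the small ones have at most $6\rho^2n/\eps\leq\rho n$ vertices in total.

\smallskip
\textbf{Step 2: Embedding the pieces other than $P_0$.}
Let $N$ be the set of light vertices of $G$ with respect to the surplus $\eta n$. Let $B$ be the set of vertices with in- or outdegree less than $n^{3/4}$, so $|B|\leq5n^{3/4}$. Choose a set $R_0$ of $\rho n$ vertices such that \eqref{eq:hoeff} holds, with $U=V(G)$, for the functions $w(x,\cdot)$, for the indicators of all in- and out-neighborhoods, and for the indicator of $N$.

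The digraph $G-(B\cup R_0)$ has surplus $\eta n/2$. So either it contains a semicomplete digraph on $n/4$ vertices, or it has at least $\eta n^2/32$ double edges and hence a path in $\Gamma$ on $\rho n$ vertices. In both cases it contains every oriented path on at most $\rho n$ vertices. By concatenating the small pieces into one path, we embed them disjointly in this digraph.

Let $U$ be the set of unused vertices outside $B\cup R_0$. Then $w(x,U)+w(y,U)\geq\eta n/2$ for all non-adjacent $x,y\in V(G)$. Partition $U$ at random into one set of size $|P|$ for each large piece $P$, and a remainder $U_0$. Note that $|U_0|\geq\eps n/2$. By \eqref{eq:hoeff}, we may assume that every part $X$ satisfies
\[
w(x,X)+w(y,X)\geq\eta|X|/3\quad\text{for all non-adjacent }x,y\in V(G).
\]
We embed each large piece $P$ in its part. If $P$ is directed, we use Observation~\ref{obs:basic}(v). Otherwise, joining its ends by an edge gives a cycle with blocks of length at most $2\lambda n+1\leq\eps|P|$, and we use Proposition~\ref{prop:short}.

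The unused vertices induce $G_0:=G[U_0\cup B\cup R_0]$, which has surplus $\eta|G_0|/4$ since $\rho\ll\eps$. By Lemma~\ref{lem:reservoir}(i), $G_0$ has a reservoir $(R,s,t)$ with $R\subseteq R_0$ and $|R_0\sm R|\leq5\log n$. Put $D:=G[R\cup\{s,t\}]$ and $m:=|D|$. By the choice of $R_0$:
\begin{itemize}
\item[(R1)] $D$ has surplus $\eta m/2$;
\item[(R2)] every vertex with at least $n^{3/4}$ in-neighbors in $G$ has at least $2\sqrt m$ in-neighbors in $R$, and likewise for out-neighbors.
\end{itemize}

\smallskip
\textbf{Step 3: Embedding the joints.}
Suppose first that $P_0$ is not the only piece. Then $s_C$ and $t_C$ lie in different joints. The embedded pieces avoid $B$, so by (R2) each of their ends has at least $2\sqrt m$ neighbors of each kind in $R$. We embed the joints one by one using Lemma~\ref{lem:connect} in $D$, where $F$ consists of $s,t$ and the vertices of $D$ already used.

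A joint between two embedded pieces is handled by Lemma~\ref{lem:connect}(i). Consider the joint containing $s_C$. If $d^-_D(s)\geq\sqrt m$, use Lemma~\ref{lem:connect}(i), mapping the end next to $P_0$ to an in-neighbor of $s$. Otherwise, discard the ten vertices of the joint that follow $s_C$ on the main block, and embed the rest by Lemma~\ref{lem:connect}(ii), with $s_C$ mapped to $s$. Treat the joint containing $t_C$ symmetrically, with all edge directions reversed.

Let $R'$ be the set of vertices of $R$ that we have used, and add a directed Hamilton path of $G_0-R'$ from $s$ to $t$. This gives a Hamilton cycle of $G$ which agrees with $C$ except possibly in the length of the main block. Both cycles have $n$ vertices, so it is a copy of $C$.

From now on suppose that $P_0$ is the only piece. Then $G_0=G$ and there is a single joint. If $d_D^+(t)\geq2\sqrt m$, embed it as we embedded the joint containing $s_C$ above, with $N_D^+(t)$ as the target set for its other end. The case $d^-_D(s)\geq2\sqrt m$ is symmetric. These two cases use only (R1) and the reservoir property.

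We may therefore assume that $d_D^-(s),d_D^+(t)<2\sqrt m$. Let $Q$ be the path of $C$ from $s_C$ to $t_C$ other than the main block, and let $q$ be its length. Its first and last edges are forward. By the reservoir property, any copy of $Q$ in $D$ from $s$ to $t$ extends to a copy of $C$. If $q\geq4$, such a copy exists by Lemma~\ref{lem:forced}.

\smallskip
\textbf{Step 4: The cycles with $q\leq3$.}
By (R2) we have $d^-_G(s),d^+_G(t)<n^{3/4}$. In particular $s,t\in N$, so they are adjacent. If $q=1$ and $st$ is an edge, we are done. If $q=1$ and $ts$ is an edge, then $G$ has a directed Hamilton cycle and Theorem~\ref{thm:dar} applies.

Let $q\in\{2,3\}$. We are done if $R\cap N^+(s)\cap N^-(t)$ spans an edge. If $\delta(G)\geq n-1$, this set misses only $O(n^{3/4})$ vertices of $D$, and so it spans an edge by (R1). This completes the proof of (ii). The set also spans an edge if $|N|\geq n^{4/5}$. Indeed, then $|R\cap N|\geq\rho n^{4/5}/2$, while all but $O(n^{3/4})$ vertices of $N$ lie in $N^+(s)\cap N^-(t)$. So we assume that $|N|<n^{4/5}$.

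\smallskip
\emph{Case 1: Some heavy vertex can reach every vertex by a directed path, or can be reached from every vertex.}
By symmetry, assume the former. We construct a different reservoir. Take a spanning out-tree with a heavy root, let $S$ consist of the vertices of $N$ and their parents, and put $R^*:=R_0\sm S$. In $G-R^*$, every vertex of $N$ can be reached from a heavy vertex. As $G-R^*$ has a directed Hamilton path, it follows that some heavy vertex $s^*$ can reach every vertex within $G-R^*$.

Add to $G-R^*$ a new vertex which receives an edge from every vertex and sends an edge only to $s^*$. Theorem~\ref{thm:mey} applies to this digraph, so $G-R^*$ has a directed Hamilton path from $s^*$ to some vertex $t^*$. By Lemma~\ref{lem:reservoir}(ii), $(R^*,s^*,t^*)$ is a reservoir of $G$. It satisfies (R1), since $|S|\leq2n^{4/5}$. Moreover, $s^*$ is heavy and so has linearly many in-neighbors in $R^*$. Step~3 now gives a copy of $C$. Every strongly connected $G$ falls under this case, so (iii) is proved.

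\smallskip
\emph{Case 2: There is no such heavy vertex.}
To prove (i), it remains to treat the only non-exceptional cycle with $q\in\{2,3\}$, which has blocks of lengths $n-3,1,1,1$. Since $G$ is not strongly connected, $st$ is an edge. So it suffices to find a directed Hamilton path of $G-\{s,t\}$ from some $x\in N^-(t)$ to some $y\in N^+(s)$, as the edges $xt,st,sy$ then complete $C$.

Every vertex can reach $t$, so by the case assumption $t$ cannot reach a heavy vertex. Similarly, no heavy vertex can reach $s$. Put $R^*:=R\sm N$. A vertex $v\in R^*\sm N^-(t)$ is not adjacent to $t$. By (R1), $v$ and $t$ have linearly many bridges in $R^*$, and each of these is an in-neighbor of $t$ and a double neighbor of $v$.

Take a directed Hamilton path of $G-(R^*\cup\{s,t\})$, from $s^*$ to $t^*$ say. By Lemma~\ref{lem:reservoir}(ii), $(R^*,s^*,t^*)$ is a reservoir of $G-\{s,t\}$. If $s^*$ is light, it is adjacent to $t$. As $s^*$ can reach a heavy vertex, this forces $s^*\in N^-(t)$. If $s^*$ is heavy, it has linearly many in-neighbors in $R^*$. By the previous paragraph, there is then a directed path from $N^-(t)$ to $s^*$ whose one or two other vertices lie in $R^*$. In the same way we find a disjoint, possibly trivial, directed path from $t^*$ to $N^+(s)$. The reservoir joins these two paths into the required Hamilton path of $G-\{s,t\}$.\qed

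\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} determines asymptotically the degree sum that forces every orientation of a Hamilton cycle in a strongly connected digraph. It also identifies the orientations for which strong connectivity is needed. It does not give the exact threshold. In particular, it does not decide whether $\delta(G)\geq n+1$ forces every non-directed orientation~\cite[Problem~4.1]{DT}. The corresponding question for degree sums is the following.

\begin{problem}
Let $G$ be a sufficiently large strongly connected $n$-vertex digraph in which any two non-adjacent vertices have degree sum at least $2n+1$. Must $G$ contain every orientation of a Hamilton cycle?
\end{problem}

Degree sum $2n$ is not enough. For even $n$, Cai~\cite{Cai} constructed digraphs with $\delta^0(G)=n/2$ which have no Hamilton cycle whose edges alternate in direction. Our proof relies on a linear surplus both to obtain robust expansion and to pass to random subsets, so an exact result would need new ideas at both points.

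\section{Appendix: Proofs of Corollaries~\ref{cor:path} and~\ref{cor:pan}}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
Let $P$ be an oriented path on $n$ vertices. One of the two ways of joining its ends by an edge gives a non-exceptional cycle, unless $P$ has exactly two blocks and one of them has length $2$. By Theorem~\ref{thm:main}(i) only this case remains. By symmetry we may assume that the two blocks meet at a sink.

Apply Lemma~\ref{lem:reservoir}(i) to a random set of $\eta n/10$ vertices. We obtain a reservoir $(R,s,t)$ such that $D:=G[R\cup\{s,t\}]$ has surplus $\eta|D|/2$. If $d_D^-(t)\geq100$, put $x:=t$. Otherwise, by Observation~\ref{obs:basic}(ii) and (iii), $t$ has an out-neighbor $x\in R$ with $d_D^-(x)\geq100$. At most $21$ vertices of $D$ have indegree less than $10$, so there is a directed path $vux$ with $u,v\in R$. The reservoir gives a directed Hamilton path of $G-\{u,v\}$ ending at $x$. Together these two paths form $P$.
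\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pan}]
Choose $1/n\ll1/L\ll\eta$, and let $C$ be a non-exceptional oriented cycle on $\ell\leq n$ vertices. Suppose that $\ell\geq L$, and choose a set of $\ell$ vertices uniformly at random. Conditional on any two of them being a given non-adjacent pair, Hoeffding's inequality shows that their degree sum inside the set is less than $(2+\eta/2)\ell$ with probability $\exp(-\Omega(\eta^2\ell))$. By a union bound over the $\binom\ell2$ pairs, some set of $\ell$ vertices satisfies \eqref{eq:M} with $\eta/2$. Theorem~\ref{thm:main}(i) gives a copy of $C$.

If $\ell<L$, consider the port for $V(G)$ constructed in the proof of Lemma~\ref{lem:connect}. If it is a transitive tournament, it contains $C$ because $C$ is not directed. Otherwise it consists of a $K_{L,L}$ in $\Gamma$, together with either an edge inside a class or a bridge for two vertices in different classes. Its underlying graph then has a cycle of length $\ell$ in which all edges but at most one are double. This cycle contains $C$.
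\end{proof}

\end{document}
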